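# TRANSVERSALITY AND ERGODICITY IN THE SYSTEM OF FALLING BALLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any number of falling balls and all nonincreasing masses we prove that singularity manifolds of different orders never coincide. If the lowest ball is strictly the heaviest, we deduce the Sinai–Chernov Ansatz, and we show that ergodicity can fail only if one explicit set of triple collisions has positive area. We do not prove that this area is zero.

**CONTENT**

0. Introduction
1. A model problem
2. The system and its Lyapunov functions
3. Formulation of the results
4. Complex orbits
5. Proof of transversality
6. Unstable manifolds near a sufficient point
7. Boundaries of invariant sets
8. From local to global ergodicity
9. Proof of the tail bound

## §0. INTRODUCTION

Wojtkowski [W] introduced a system of $N$ point masses on a vertical half line. They fall with constant acceleration and collide elastically with each other and with the floor. He found a quadratic form $Q$ which does not decrease under the linearized flow when $m_1\ge\dots\ge m_N$. He conjectured that the system is then hyperbolic and ergodic, unless all masses are equal. Simányi [Si1] proved hyperbolicity for $m_1>m_2\ge\dots\ge m_N$.

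The usual road from hyperbolicity to ergodicity is Sinai's method [SC]. Liverani and Wojtkowski [LW] extended it to symplectic maps, with the falling balls in mind. They obtained ergodicity for two balls, and showed that for three or more the singularities are not properly aligned.

Proper alignment does two things. It prevents a whole hypersurface of orbits from leaving one singularity and ending on another. It also makes stable manifolds cross the singularities. Chernov [Ch] proposed replacing it by a transversality assumption. Hofbauer-Tsiflakos studied two other hypotheses of [LW]: the Ansatz for certain systems of three balls [H1], and noncontraction under an additional assumption [H2].

Simányi [Si2] derives ergodicity for almost all masses from a Transversality Condition, whose two halves correspond to the two roles of alignment. In [Si3] he gives an argument for both halves, again outside an unspecified null set of masses. The second half is obtained there by passing to a limit of maps of full rank. We could not justify that step, and we use neither paper.

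The main purpose of the present paper is to prove the first half, in the form that singularities of different orders meet in a set of zero area. We prove it **for every $N$ and all nonincreasing masses**. An argument based on generic masses cannot give this. Ours follows complex orbits to infinity and applies the maximum principle. Complex orbits were used for hard balls by Simányi and Szász [SS], in a different way.

We then carry out the rest of Sinai's method. The outcome is that an invariant set can be bounded only by orbits of a single set $\mathcal T$ of triple collisions. **This falls short of Wojtkowski's conjecture, since we have not shown that $\mathcal T$ has zero area.** In this part we follow [LW] and [SC]. Neutral vectors were studied in [Si1], and invariant hypersurfaces in [CS].

A reader interested only in transversality needs Sections 2–5. The most technical estimate is postponed to Section 9.

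## §1. A MODEL PROBLEM

Take three balls and let
$$G=(q_1-q_2)(v_2-v_3)-(q_2-q_3)(v_1-v_2).$$
This function is constant in free flight and vanishes on the motions that pass through a triple collision. A collision of two balls changes its sign. A floor collision with speed $\rho$ adds $2\rho(q_3-q_2)$ to it. So an orbit which starts at a triple collision can end at another one only if
$$\sum_l\pm\rho_l\,(q_3-q_2)_l=0,$$
where the sum runs over its floor collisions.

We must show that this never holds identically. For one floor collision it is clear. In general the $\rho_l$ are nested square roots, and for special masses one cannot easily rule out cancellations among them.

We avoid computing the sum. A symplectic map which carries one singularity onto another also matches their characteristic curves. Comparing the growth of these curves at complex infinity shows that the final relative velocities are bounded functions of the initial positions. Bounded algebraic functions are constant, and this conflicts with the growth of $Q$.

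## §2. THE SYSTEM AND ITS LYAPUNOV FUNCTIONS

Let $N\ge3$ and $m_1\ge\dots\ge m_N>0$. Equip $V=\mathbb R^N$ with the scalar product $\langle a,b\rangle=\sum m_ia_ib_i$, and put $g=(1,\dots,1)$. The position moves in the wedge $0\le q_1\le\dots\le q_N$ with acceleration $-g$. At a wall the velocity is reflected orthogonally. We denote by $R_i$ the reflection in the wall $q_i=q_{i+1}$; it fixes $g$.

The energy is $H=\langle g,q\rangle+\frac12\langle v,v\rangle$. We consider the flow $\varphi^t$ on $M=\{H=1\}$ with the Liouville measure.

The *corners* are the floor corner $L_0=\{q_1=q_2=0\}$ and the triple corners $L_i=\{q_i=q_{i+1}=q_{i+2}\}$. Where other pairs of walls meet, the reflections commute and the flow has no singularity. An orbit segment through a state off the walls is *regular* if it avoids the corners.

**Lemma 2.1.** *Along a regular segment all collisions have nonzero normal velocity, and they do not accumulate in finite time.*

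*Proof.* Two touching balls with equal velocities have been touching since the previous collision of one of them, and that collision took place at a corner. The same holds for a ball at rest on the floor.

Suppose collisions accumulate at a finite time. The partial momenta $\sum_{j>i}m_jv_j$ are bounded and jump only upwards. Hence the velocities converge, and the normal velocities at collisions tend to zero.

Take a maximal cluster of balls linked by infinitely many collisions. It is eventually isolated. If it hits the floor infinitely often, its conserved energy is zero. Otherwise its conserved kinetic energy relative to its center of mass is zero. Both contradict the first assertion. ∎

A *Jacobi field* $(\delta q,\delta v)(t)$ is the derivative, at equal times, of a family of orbits. Put $\delta h_i=m_i(\delta q_i+v_i\delta v_i)$ and
$$Q=\sum_i\delta h_i\,\delta v_i,\qquad P=\sum_im_i\left(\tfrac12\delta q_i^2+q_i\,\delta v_i^2\right).$$
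The form $Q$ is Wojtkowski's.

**Proposition 2.2.** *Along a regular segment $P$ is continuous and $\dot P=Q$. The form $Q$ is constant in free flight. At a floor collision with speed $\rho$, and at a collision of balls $i,i+1$ with relative speed $\rho$, it increases respectively by*
$$\frac{2\,\delta h_1^2}{m_1\rho},\qquad \frac{2m_im_{i+1}(m_i-m_{i+1})}{(m_i+m_{i+1})^2}\,\rho\,(\delta v_i-\delta v_{i+1})^2. \tag{2.1}$$

*Proof.* In free flight $\delta h$ and $\delta v$ are constant, and differentiation gives $\dot P=Q$.

At the floor $\delta h$ is preserved, $\delta v_1$ increases by $2\delta h_1/(m_1\rho)$, and $\delta q_1$ changes sign. Since $q_1=0$, the form $P$ is continuous.

At a collision of two balls both $\delta q$ and $\delta v$ are reflected by $R_i$. Since $q_i=q_{i+1}$, again $P$ is continuous. Write $Q=\langle\delta q,\delta v\rangle+\sum m_jv_j\delta v_j^2$, and use the center of mass and the relative velocity $w=v_i-v_{i+1}$ of the pair. The only term that changes under $(w,\delta w)\to(-w,-\delta w)$ is
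$$-\frac{m_im_{i+1}(m_i-m_{i+1})}{(m_i+m_{i+1})^2}\,w\,\delta w^2.$$
This gives (2.1). ∎

Thus $P$ does not decrease once $Q\ge0$. It always dominates $\frac12|\delta q|^2$, and away from the floor it is equivalent to the square of the Euclidean norm. This replaces the noncontraction property of [LW].

If $\delta H=0$, then $\alpha=\langle v,\delta q\rangle-2\langle q,\delta v\rangle$ is constant along a Jacobi field. On the flow direction $\alpha=2$. We call a field *reduced* if $\delta H=\alpha=0$. Adding a multiple of the flow direction to a field with $\delta H=0$ does not change $Q$.

A regular segment is *strict* if $Q$ strictly increases over it for every nonzero reduced field. A state off the walls is *sufficient* if its maximal regular orbit contains a strict segment. Sufficient states form an open set. If a regular future contains a strict segment, then by compactness and $\dot P=Q$,
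$$P(t)\ge(ct-C)\,P(0)\quad\text{for all reduced fields with }Q(0)\ge0. \tag{2.2}$$

**Proposition 2.3.** *Let $m_1>m_2$. There is a countable set $\Xi\subset V\setminus\{0\}$ with the following property. If the future of $(q,v)$ is regular and contains no strict segment, then $\langle\xi,v\rangle=0$ for some $\xi\in\Xi$.*

*Proof.* There is a nonzero reduced field for which all the increments (2.1) vanish. Exchange labels at collisions of equal masses. Then each labelled particle keeps its value of $\delta v$, and colliding particles of different masses have the same value.

Every particle lighter than the first must hit a heavier one, since otherwise its velocity would tend to $-\infty$. Hence $\delta v$ is a multiple of $g$. Subtracting a multiple of the flow direction, we obtain a nonzero field with $\delta v=0$.

Let $W(t)$ be the product of the reflections $R_i$ up to time $t$. Then $\delta q(t)=W(t)\xi$, where $\langle\xi,g\rangle=0$ and $(W(t)\xi)_1=0$ at every floor collision. The space of all such $\xi$ is cut out by hyperplanes from a fixed countable family. So it is one of countably many subspaces, and we put a nonzero vector of each into $\Xi$.

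For such a vector, $\langle W(t)\xi,v(t)\rangle$ is constant. It is the derivative of the bounded continuous function $\langle W(t)\xi,q(t)\rangle$, so it is zero. ∎

## §3. FORMULATION OF THE RESULTS

Let $\mathcal S^-$ be the set of states in $M$ which lie at a corner, on no third wall, and move strictly away from both walls. Let $\mathcal S^+$ be its time reversal. These are manifolds of dimension $2N-3$, and *area* refers to a smooth measure on them.

A subset of $M$ is *negligible* if its $(2N-2)$-dimensional Hausdorff measure is zero. The orbits through all other corner states lie in countably many manifolds of dimension at most $2N-3$, so they form a negligible set.

**Main Theorem (Transversality).** *Let $m_1\ge\dots\ge m_N$. The forward orbit of almost every state in $\mathcal S^-$ never meets a corner again.*

Let $(q,v)\in\mathcal S^\pm$ lie at the corner $L$. Let $u$ be the component of $v$ in the plane $L^\perp$, and let $J$ be the rotation of this plane by a right angle. The reduced Jacobi field
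$$X:\quad\delta q=0,\quad\delta v=Ju$$
spans the characteristic line of the hypersurface of orbits through $L$. At the corner
$$Q(X)=\sum m_iv_i(Ju)_i^2. \tag{3.1}$$
At a floor corner this is positive on $\mathcal S^-$ and negative on $\mathcal S^+$. At a triple corner it can have either sign, which is the failure of alignment found in [LW].

**Definition 3.1.** The *tangency set* $\mathcal T$ consists of the states in $\mathcal S^-$ with a regular future along which $Q(X(t))\le0$ for all $t>0$. We denote its time reversal by $\mathcal T^*$.

**Main Theorem (Ergodicity).** *Let $m_1>m_2\ge\dots\ge m_N$.*

(a) *The future of almost every state in $\mathcal S^-$ is regular and contains a strict segment (the Sinai–Chernov Ansatz).*

(b) *Every invariant set has finite perimeter near each sufficient state. Up to a negligible set, its reduced boundary there lies on the orbits of $\mathcal T$ and $\mathcal T^*$.*

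(c) *If $\mathcal T$ has zero area, the flow is ergodic.*

Part (a) follows at once from the first theorem and Proposition 2.3, because each condition $\langle\xi,v\rangle=0$ defines a set of zero area.

## §4. COMPLEX ORBITS

In this section we allow all energies. We record a free motion $t\mapsto x+tv-\frac12t^2g$ by the point $z=(x,v)$, and we put
$$\|z\|=|x|^{1/2}+|v|.$$
A collision of two balls replaces $z$ by $(R_ix,R_iv)$. A floor collision acts by
$$x_1\mapsto x_1-2\rho(v_1+\rho),\qquad v_1\mapsto v_1+2\rho,\qquad \rho^2=v_1^2+2x_1. \tag{4.1}$$
It preserves $v_1^2+2x_1$, and its inverse is given by the same formula with $-\rho$.

A finite sequence of collisions therefore defines a multivalued algebraic symplectic map $\Phi$ of $\mathbb C^{2N}$. For every value $z'$ of $\Phi$ at $z$,
$$C^{-1}\|z\|\le\|z'\|\le C\|z\|. \tag{4.2}$$
Constants in this section depend on the sequence. The inverse of $\Phi$ is a map of the same kind.

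Let $L$ be a corner, and use the indices $\parallel$ and $\perp$ for components in $L$ and $L^\perp$. The motions passing through $L$ form a hypersurface $\Sigma$. We parametrize it by $a=(t,u,p)$, where $t$ is the time of passage, $u\in L^\perp$ is the transversal velocity at that time, and $p=(x_\parallel,v_\parallel)$:
$$v_\perp=u+tg_\perp,\qquad x_\perp=-tu-\tfrac12t^2g_\perp. \tag{4.3}$$
This is an immersion where $u\ne0$. The vector $X=(-tJu,Ju)$ is skew-orthogonal to $\Sigma$. So the characteristic curves rotate $u$ and keep $t$, $p$ and $r^2=\langle u,u\rangle$ fixed.

The two kinds of corners differ in one important respect.

- At the floor corner $g_\perp\neq0$, so (4.3) gives $|t|\le C\|z\|$.
- At a triple corner $g_\perp=0$ and $x_\perp=-tu$. Here $t$ is unbounded on $\{\|z\|\le1\}$.

Let $\Sigma'$ be a second such hypersurface, with parameters $a'=(t',u',p')$.

**Definition 4.1.** A *coincidence* is a germ of a branch of $\Phi$ which maps a smooth piece of $\Sigma$, with $u\neq0$, onto a smooth piece of $\Sigma'$, with $u'\ne0$.

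A coincidence maps characteristics to characteristics. Hence $t'$, $p'$ and $r'^2$ are constant along the characteristics of $\Sigma$.

Let $\mathcal G$ be the Zariski closure of the graph of $a\mapsto a'$ in the complexified parameter spaces. It is irreducible, and both of its projections are dominant and generically finite. The inequalities (4.2) hold on $\mathcal G$. The constancy along characteristics persists under analytic continuation.

**Proposition 4.2.** *If $\Sigma'$ belongs to a triple corner, then $|t'|\le C(\|z\|+|t|)$ on $\mathcal G$.*

*Proof.* By continuity it suffices to consider a generic point of $\mathcal G$. Put $\lambda=\|z\|+|t|$.

Choose linear coordinates $u_\pm$ on $L^\perp\otimes\mathbb C$ with $r^2=u_+u_-$. The complex characteristic through $a$ is
$$u_+=s,\qquad u_-=r^2/s,$$
with $t$ and $p$ fixed. Continue $a'$ along it. We obtain a compact Riemann surface on which $s$ and the coordinates of $z'$ are meromorphic, while $t'$ and $p'$ are constant.

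Since $|r^2|\le C\lambda^2$, formulas (4.3) and (4.2) give
$$c|s|-C\lambda\le\|z'\|\le C|s|\qquad\text{for }|s|\ge\lambda. \tag{4.4}$$
At $|s|=\lambda$ we get $\|p'\|\le C\lambda$ and $|x'_\perp|\le C\lambda^2$.

We have $x'_\perp=-t'u'$, where $t'$ is constant and $|u'|\le C|s|$. Therefore $x'_\perp/s$ is holomorphic on $\{|s|\ge\lambda\}$, including the poles of $s$. By the maximum principle,
$$|x'_\perp|\le C\lambda|s|\qquad\text{for }|s|\ge\lambda,$$
with a constant that does not involve $t'$.

Now take a point with $|s|=K\lambda$. By (4.4),
$$|u'|\ge\|z'\|-|x'_\perp|^{1/2}-\|p'\|\ge(cK-C\sqrt K-C)\lambda.$$
For a large fixed $K$ the right side is at least $\lambda$. Hence $|t'|=|x'_\perp|/|u'|\le CK\lambda$. ∎

**Corollary 4.3.** *There is no coincidence between the floor corner and a triple corner, in either order.*

*Proof.* Passing to the inverse if necessary, let $\Sigma$ belong to the floor corner. Then $|t'|\le C\|z\|\le C\|z'\|$ on $\mathcal G$. The projection of $\mathcal G$ is dense in the parameter space of $\Sigma'$, where this inequality is false. ∎

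**Proposition 4.4.** *For a coincidence between two triple corners, $u'$ is a function of $u$ alone. Moreover $D\Phi$ maps $Y=(u,0)$ to a nonzero multiple of $Y'=(u',0)$.*

*Proof.* Proposition 4.2, applied to the inverse, gives $|t|\le C(\|z\|+|t'|)$ on $\mathcal G$. Fix generic $u,p$ and let $t\to\infty$. We have
$$\|z\|^2\le C(|t||u|+|u|^2+\|p\|^2).$$
So on every branch $|t'|\ge c|t|$ for large $t$, and
$$|u'|=\frac{|x'_\perp|}{|t'|}\le\frac{C\|z\|^2}{|t|}\le C|u|+o(1).$$

By (4.2), $u'$ is also bounded for bounded $t$. A bounded algebraic function is constant. Thus $u'$ does not depend on $t$, and $|u'|\le C|u|$ on $\mathcal G$, with $C$ independent of $p$. The same principle now shows that $u'$ does not depend on $p$. Locally, then, $u'=U(u)$.

The function $r'^2$ is constant when $u$ rotates, so locally $r'^2=\kappa(r^2)$. The vectors $Y$ and $Y'$ are the Hamiltonian vectors of $r^2/2$ and $r'^2/2$, and they are tangent to $\Sigma$ and $\Sigma'$. Since $\Phi$ is symplectic, $D\Phi^{-1}Y'-\dot\kappa Y$ is skew-orthogonal to $\Sigma$, where $\dot\kappa$ is the derivative of $\kappa$. Hence, for some number $\nu$,
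$$Y'=\dot\kappa\,D\Phi\,Y+\nu\,D\Phi\,X.$$

Consider the variation $\delta u'$ along each of these vectors. It vanishes along $Y'$. It vanishes along $D\Phi\,Y$, because $u'=U(u)$ and $Y$ does not change $u$. It does not vanish along $D\Phi\,X$, which is a nonzero multiple of $X'$. Therefore $\nu=0$, and the claim follows. ∎

## §5. PROOF OF TRANSVERSALITY

Suppose the theorem is false. There are countably many finite collision sequences. By Lemma 2.1, a set of positive area in $\mathcal S^-$ then reaches $\mathcal S^+$ after one fixed sequence, going from a corner $L$ to a corner $L'$.

Apply time shifts and the scaling $(q,v,t)\mapsto(k^2q,kv,kt)$. We obtain a set $E\subset\Sigma$ of positive measure, consisting of true orbits, which $\Phi$ maps into $\Sigma'$ with $t'>t$. We may assume that the image lies in one embedded piece of $\Sigma'$. By analyticity, $\Phi$ is a coincidence near a density point of $E$. We restrict $E$ to this neighborhood.

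*Case 1: two floor corners.* Here $D\Phi\,X$ is a multiple of $X'$. By (3.1), $Q(X)>0$ and $Q(X')<0$. This contradicts Proposition 2.2.

*Case 2: one floor corner and one triple corner.* This is excluded by Corollary 4.3.

*Case 3: two triple corners.* By Proposition 4.4, the Jacobi field $Y$ has $\delta v=0$ at both ends. So $Q=0$ at both ends, and along the orbits in $E$ all increments (2.1) vanish.

Let $W_l$ be the product of the reflections $R_i$ preceding the $l$-th floor collision, and let $W$ be the product of all of them. By induction on the collisions, the field keeps $\delta v=0$, it equals $(W_lu,0)$ at the $l$-th floor collision, and $(W_lu)_1=0$.

This holds for a set of $u$ of positive measure. Hence all vectors in the plane $W_lL^\perp$ have zero first coordinate. The collision (4.1) changes only first coordinates, so it does not change the components of $x$ and $v$ in this plane. The components of $z'$ in $WL^\perp$ are therefore $(-tWu,Wu)$.

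Finally $D\Phi\,Y=(Wu,0)$ is a multiple of $(u',0)$. So $Wu\in L'^\perp$ for a set of $u$ of positive measure, and $WL^\perp=L'^\perp$. It follows that $u'=Wu$ and $x'_\perp=-tu'$, that is, $t'=t$. This contradicts $t'>t$. ∎

## §6. UNSTABLE MANIFOLDS NEAR A SUFFICIENT POINT

From now on $m_1>m_2$, and $d=N-1$. The assertions of part (b) are preserved along regular segments. So we may work at the end point of a strict segment, away from the walls.

Let $S$ be a small piece of a hyperplane section of $M$ through this point, transversal to the flow. Let $S_1$ be a smaller neighborhood of the point in $S$, and let $\mu$ be the symplectic volume on $S$. We identify tangent vectors of $S$ with reduced Jacobi fields.

As in [LW, §8], there are $\theta<1$ and coordinates $(a,b)\in\mathbb R^d\times\mathbb R^d$ on $S$ with the following properties.

- Vectors which had $Q\ge0$ at the start of the strict segment satisfy $|\delta b|\le\theta|\delta a|$.
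- Vectors with $Q\le0$ satisfy $|\delta a|\le\theta|\delta b|$.

By [Si1] the relevant Lyapunov exponents are nonzero almost everywhere. The collision map is piecewise semialgebraic, so its derivatives grow at most polynomially near the singularities, and the theory of Katok and Strelcyn [KS] applies. We use its following conclusions.

Through almost every point of $S$ pass local unstable and stable manifolds, which we project into $S$ along the flow. They are Lagrangian. The unstable ones consist of points with a regular past, their tangent vectors have $Q\ge0$ at all past times, and backward averages of continuous functions are constant on them. The stable ones have the time reversed properties. Both families are absolutely continuous.

A point has *unstable size* $\delta$ if its unstable manifold, enlarged by the flow, contains a graph over the $a$-ball of radius $\delta$ centered at the point. *Stable size* is defined in the same way with $b$. These graphs have slope at most $\theta$. So if $|z-w|\le\delta$, an unstable graph through $w$ and a stable graph through $z$ intersect, provided both have size $C_0\delta$. Here $C_0$ depends only on $\theta$.

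Let $Z^u_\delta$ and $Z^s_\delta$ be the sets of points of $S_1$ which do not have unstable, respectively stable, size $\delta$. Let $\Lambda_n^-$ be the closure of the set of points of $S$ whose past meets a corner after at most $n$ collisions. Define $\Lambda_n^+$ with the future. These are semialgebraic sets of dimension at most $2d-1$.

**Theorem 6.1 (Tail bound).** *There is $C_1$ such that $\mu(Z^u_\delta)\le C_1\delta$ for small $\delta$. For every $\varepsilon>0$ there is $n$ such that, for small $\delta$, the part of $Z^u_\delta$ outside the $C_1\delta$-neighborhood of $\Lambda^-_n$ has measure at most $\varepsilon\delta$. The same holds for $Z^s_\delta$ and $\Lambda_n^+$.*

We prove this in Section 9.

## §7. BOUNDARIES OF INVARIANT SETS

Let $f$ be the indicator of an invariant set. Approximate $f$ by continuous functions and take upper limits of their time averages. This gives functions $f^+$ and $f^-$, equal to $f$ almost everywhere, which are constant on stable and unstable manifolds respectively.

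For almost every $w$, we have $f^+=f(w)$ almost everywhere on the unstable graphs through $w$. Absolute continuity of the stable family then gives the Hopf property:

> **(H)** For almost every $w$, the stable graphs which meet an unstable graph of $w$, and on which $f^+\ne f(w)$, have a union of measure zero.

**Proposition 7.1.** *The function $f$ has bounded variation in $S_1$, and $|Df|$ is carried by $\bigcup_n(\Lambda^-_n\cup\Lambda_n^+)$.*

*Proof.* By (H), $f(z)=f(w)$ for almost every pair with $|z-w|\le\delta$, $z\notin Z^s_{C_0\delta}$ and $w\notin Z^u_{C_0\delta}$. Let $f_\delta$ be a mollification of $f$ at scale $\delta$. Then
$$|\nabla f_\delta(z)|\le C\delta^{-2d-1}\int_{|w-z|<\delta}|f(w)-f(z)|\,dw.$$
Hence, for an open set $O$ compactly contained in an open set $O'\subset S_1$ and for small $\delta$,
$$\int_O|\nabla f_\delta|\le C\delta^{-1}\mu\big(O'\cap(Z^u_{C_0\delta}\cup Z^s_{C_0\delta})\big).$$
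Theorem 6.1 and lower semicontinuity of the variation give $|Df|(S_1)<\infty$. They also give $|Df|(S_1\setminus(\Lambda_n^-\cup\Lambda_n^+))\le C\varepsilon$ for $n=n(\varepsilon)$. ∎

By De Giorgi's structure theorem [AFP, §3.5], $|Df|$ is the $(2d-1)$-dimensional measure on the reduced boundary. At almost every point of that boundary which lies on a given smooth hypersurface, $f$ has approximate limit $0$ on one side of the hypersurface and $1$ on the other.

*Proof of part (b).* Suppose it fails. By time reversal we may assume that the reduced boundary meets some $\Lambda_n^-$, outside the orbits of $\mathcal T$, in a set of positive $(2d-1)$-dimensional measure. By the Transversality Theorem, almost all of these points have a regular future. Along that future $Q(X)$ becomes positive.

We can therefore choose an analytic sheet $\{G=0\}$, with $|\nabla G|$ close to $1$, and a compact set $E$ of positive measure in it, with the following properties.

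1. At points of $E$, the function $f$ has approximate limit $0$ from $\{G<0\}$ and $1$ from $\{G>0\}$.
2. $E$ is disjoint from every $\Lambda_n^+$.
3. Near $E$ the future is regular up to a fixed time $t_1$, and the Hamiltonian vector of $G$ has $Q>0$ at time $t_1$.

For property 2, note that taking the closure in the definition of $\Lambda_n^+$ adds only a set of lower dimension.

A stable tangent space is Lagrangian and has $Q\le0$ at time $t_1$. By property 3 it does not contain the Hamiltonian vector of $G$, so $dG$ does not vanish on it. By compactness, near $E$ the restriction of $dG$ to stable graphs has norm at least some $c_0>0$.

Hence there is a constant $K$ with this property: any stable graph of size $2K\delta$, centered within $\delta$ of a point $e\in E$, reaches $\{G=\delta\}$ within distance $K\delta/2$ of $e$. Fix $c_1>0$ with $C_1c_1<1/4$, and a much smaller $c_2>0$.

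Now let $\varepsilon$ be small in terms of these constants and the measure of $E$. Take $n$ from Theorem 6.1. Near almost every point of $E$ the semialgebraic set $\Lambda_n^-$ is contained in $\{G=0\}$. So there is a compact subset of $E$, with at least half of its measure, near which $\Lambda_n^-\subset\{G=0\}$ and $\Lambda_n^+$ is absent.

For small $\delta$, choose at least $c\delta^{1-2d}$ disjoint balls of radius $K\delta$ centered in this subset. The constant $c$ does not depend on $\varepsilon$. By property 1, Egorov's theorem and Theorem 6.1, in one of these balls the following hold outside a set of measure $C\varepsilon\delta^{2d}$:

- $f=0$ where $G<0$, and $f=1$ where $G>0$;
- every point has stable size $2K\delta$;
- every point with $G>\delta/2$ has unstable size $c_1\delta$.

Cover the part of $\{G=\delta\}$ within $K\delta/2$ of the center by finitely many balls of radius $c_2\delta$. Since $\varepsilon$ is small, each of them contains a point $w$ with $f(w)=1$ and unstable size $c_1\delta$, for which (H) holds.

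Within $\delta$ of the center there is a set of positive measure of points with $f^+=0$ and stable size $2K\delta$. The stable graph of each of these points passes through one of the small balls. It therefore meets the unstable graph of one of our finitely many points $w$. This contradicts (H). ∎

## §8. FROM LOCAL TO GLOBAL ERGODICITY

*Proof of part (c).* Suppose $\mathcal T$ has zero area. By part (b), the indicator $f$ of an invariant set agrees almost everywhere with a locally constant function on the set of sufficient states.

Consider a state off the walls which is not sufficient. If its regular orbit is infinite in either direction, then by Proposition 2.3 its velocity lies in a fixed null subset of $V$. Otherwise its orbit joins two corners. Such states form a negligible set, by the Transversality Theorem.

For $v$ in the ball $B=\{\langle v,v\rangle<2\}$, the positions off the walls with $H=1$ form an open simplex $M_v$ of dimension $N-1$. By Eilenberg's inequality [F, 2.10.25], for almost every $v$ the non-sufficient states meet $M_v$ in a closed set of zero $(N-2)$-dimensional measure. Such a set does not disconnect $M_v$. Hence
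$$f(q,v)=F(v)\quad\text{almost everywhere.}$$

Invariance under free flight gives $\partial_gF=0$ in $B$. Invariance under collisions shows that $F$ is invariant under the reflections in all the walls. Consequently $\partial_{Wg}F=0$ for every $W$ in the group generated by these reflections.

The span of the vectors $Wg$ contains the first coordinate vector, by the floor reflection. Applying $R_1,R_2,\dots$ in turn, we see that it contains all the others. So $F$ is constant. ∎

## §9. PROOF OF THE TAIL BOUND

We treat unstable manifolds. The stable case is obtained by reversing time and using the other end of the strict segment.

**Step 1: a short graph forces a passage near a corner.**

Take a curve of length $\ell$ in an unstable graph through $z\in S_1$. Shift its points along the flow, by times $O(\ell)$, so that its tangent vectors become reduced. They have $Q\ge0$ at all past times. So the length $\int\sqrt P$ does not increase as we go back in time.

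If $\ell$ is small, the whole curve is therefore close to $S_1$ whenever the past orbit of $z$ visits $S_1$. There the preceding strict segment gives $\dot P=Q\ge cP$ during a fixed interval of time. After $k$ visits the length is thus at most $C\vartheta^k\ell$, with a fixed $\vartheta<1$.

For almost every $z\in Z^u_\delta$, the boundary of its maximal graph contains a point $z'$ whose past meets a corner. The argument is that of [LW, Theorem 9.7]. By recurrence, at some very early visit the orbit of $z$ has a local unstable manifold much larger than the contracted graph. If all boundary points had a regular past, the image of this manifold would extend the graph.

Join $z$ to $z'$ by a curve of length at most $C\delta$ in the graph, and shift it as above. Let $-t$ be the time at which its end point meets the corner. Let $k$ be the number of visits of $z$ to $S_1$ during $(-t,0)$. Since $|\delta q|^2\le2P$, at time $-t$ the position of $z$ is within
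$$\eta_k=C\vartheta^k\delta \tag{9.1}$$
of a corner.

**Step 2: the volume estimate.**

An orbit which comes within $\eta$ of a corner stays within $2\eta$ of it for a time at least $c\eta$. The states within $2\eta$ of the corners have Liouville measure at most $C\eta^2$.

The excursions between successive visits to $S_1$ are disjoint, and the return map preserves $\mu$. So for each $k$, the points whose $k$-th past excursion comes within $\eta$ of a corner have measure at most $C\eta$. Summing over $k$ with $\eta=\eta_k$ gives $\mu(Z^u_\delta)\le C\delta$.

**Step 3: use of the Ansatz.**

Consider states $(q,v)$ with $q$ at a corner and on no third wall. Call such a state *good* if the following holds for every product $W$ of the reflections in the two walls: the vector $Wv$ is tangent to neither wall, and if $(q,Wv)\in\mathcal S^-$, then its future is regular and contains a strict segment. By part (a), almost every such state is good.

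An orbit starting close to a good state makes a bounded number of reflections in a short time. It then follows closely the future of one of finitely many states $(q,Wv)\in\mathcal S^-$, to which (2.2) applies.

Fix $\varepsilon>0$. Choose a compact set of good states of nearly full measure, and a small open neighborhood $O$ of it. By compactness we can arrange the following, for some $T$ and $n$.

(i) For small $\eta$, the states outside $O$ and within $2\eta$ of the corners have measure at most $\varepsilon\eta^2$.

(ii) Every regular orbit starting in $O$ is, a short time later, in a fixed compact set of states off the walls. From a fixed neighborhood of this set the future is regular for time $T$ and has at most $n$ collisions. During this time $\sqrt P$ grows by a factor at least $1/\varepsilon$ on all reduced fields with $Q\ge0$.

For small $\delta$ we divide the points of $Z^u_\delta$ into three classes, according to the passage (9.1).

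*Class 1: the passage avoids $O$.* By (i) and the argument of Step 2, these points have total measure at most $C\varepsilon\sum_k\eta_k\le C\varepsilon\delta$.

*Class 2: the passage meets $O$, and at least time $T$ remains after the short time in (ii).* At that short time the whole curve of Step 1 lies in the neighborhood from (ii), since its length is at most $C\delta$. By (ii) its length then, and hence also at the corner time, is at most $C\varepsilon\delta$. So the passage is within
$$C\min(\varepsilon,\vartheta^k)\,\delta\le C\sqrt\varepsilon\,\vartheta^{k/2}\delta$$
of the corner. By Step 2 these points have total measure at most $C\sqrt\varepsilon\,\delta$.

*Class 3: the passage meets $O$, and less time remains.* After leaving the corner, the orbit of $z'$ follows one of the segments in (ii). So $z'\in\Lambda^-_{n'}$ for a fixed $n'$, and $z$ is within $C\delta$ of this set.

The constants $C$ do not depend on $\varepsilon$. This proves Theorem 6.1. ∎

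### Afterword

For $m_1>m_2\ge\dots\ge m_N$, Wojtkowski's conjecture now follows from one statement: *for almost every triple collision, the rotation $X$ of the outgoing velocities eventually acquires positive $Q$.*

Some statement of this kind is needed. In the Modified Baker Map of [LW, §7], a singularity lying along the stable direction does separate two ergodic components. The argument of Section 4 does not reach $\mathcal T$, because this set is defined by infinite orbits and is not known to satisfy any algebraic identity.
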